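\documentclass[aps,prd,onecolumn,amssymb,eqsecnum,nofootinbib]{revtex4-1}
\usepackage{amsmath}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Et}{\tilde{\mathcal{E}}}
\newcommand{\Esc}{\mathcal{E}^{sc}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}

\begin{document}

\title{Quantization Bounds, Horizon Effects and the Full Oscillator Spectrum\\ in Maximum Length Quantum Mechanics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The commutator $[x,p]=i\hbar/(1-\alpha x^2)$ describes quantum mechanics with a maximum length $\alpha^{-1/2}$, such as a cosmological horizon. Its harmonic oscillator spectrum $\E_n=2E_n/\hbar\omega$ has been known through numerical fits and a semiclassical formula with no error bound. In oscillator units, we prove that $n+\frac12<N(\E_n)<n+1$ for every $n\geq0$ and every $\alpha>0$, where $N$ is an elementary function, and that both constants are optimal. The lower bound follows from a conformal map to the ordinary oscillator. Explicit error bounds show that $N(\E_n)-n$ is close to $\frac12$ below the horizon energy $1/\alpha$ and close to $1$ above it. For $\alpha\to0$ we also determine the crossover, which passes through $\frac9{10}$. This fixes every level to a vanishing fraction of the level spacing. For fixed $n$ we prove that the coefficient of $\alpha^k$ in the perturbation series is asymptotic to $(4/e)^n\,2^k\,\Gamma(k+n)/(\pi\sqrt{2e}\,n!)$, and that the exact level exceeds the optimally truncated series by an amount asymptotic to $4e^{-n-1/2}(2/\alpha)^ne^{-1/2\alpha}/(n!\sqrt{\pi\alpha})$. This is the first term that depends on the boundary condition at the horizon.
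\end{abstract}
\maketitle

\section{Introduction}

An extreme length scale can be built into quantum theory by deforming the canonical commutator, which leads to a Generalized Uncertainty Principle (GUP). The best studied case is a minimum length \cite{KMM}. Perivolaropoulos \cite{P17} argued that the particle horizon calls for a maximum length $l_{max}$, and proposed
\be
[x,p]=\frac{i\hbar}{1-\alpha x^2},\qquad \alpha=l_{max}^{-2}.
\label{comm}
\ee
Pedram \cite{Pedram} had studied the same algebra with $x$ and $p$ interchanged as a model of maximum momentum. The maximum length version has since been applied to primordial perturbations \cite{SP} and to thermostatistics \cite{BB}.

The central calculation of Ref. \cite{P17} is the spectrum of the harmonic oscillator, which was found numerically and fitted by two linear functions of $\alpha$. Ref. \cite{Pedram} gives a Bohr--Sommerfeld formula and a table of ten eigenvalues. Rigorous Bohr--Sommerfeld theorems are available for smooth wells \cite{CdV,Yafaev,KS}, but they are asymptotic. They also do not cover orbits that approach the horizon, where the effective force is infinite. Three questions therefore remain:
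\begin{itemize}
\item Can every level be located analytically, with a proven error, for every value of $\alpha$?
\item What happens to the spectrum when the classical orbit reaches the horizon?
\item Does the expansion in $\alpha$ converge, and which part of the level shift is due to the horizon itself?
\end{itemize}
We answer them here. To our knowledge the main new results are that the Bohr--Sommerfeld energies are strict lower bounds at all $n$ and $\alpha$, with an explicit error, together with the crossover law at the horizon energy, the large order behaviour of the series and the shift beyond all orders. They apply equally to the oscillator of Ref. \cite{Pedram}.

Section II reviews the eigenvalue problem and the earlier results. Section III treats arbitrary $n$ and $\alpha$. Section IV treats fixed $n$ and small $\alpha$, which is the regime of physical interest. Section V summarizes and lists extensions.

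\section{Review of Maximum Length Quantum Mechanics}

\subsection{The Eigenvalue Problem}

We measure lengths in units of $\sqrt{\hbar/m\omega}$ and energies in units of $\hbar\omega/2$, so that $\alpha$ is dimensionless. Throughout we write
\be
l=\alpha^{-1/2},\qquad w=1-\alpha x^2,\qquad \epsilon=\alpha\E,\qquad \nu=2n+1 .
\ee
As in Ref. \cite{P17}, the momentum is $p=-iw^{-1}d/dx$, the measure is $w\,dx$, and wavefunctions vanish at $x=\pm l$. In the variable $y=x-\alpha x^3/3$ of Ref. \cite{Pedram}, the equation $(p^2+x^2)\Psi=\E\Psi$ becomes
\be
-\Psi''+V(y)\Psi=\E\Psi,\qquad \Psi(\pm L)=0,\qquad L=\tfrac23\, l,
\label{schr}
\ee
with
\be
V(y)=x(y)^2,\qquad x(y)=2l\sin\Big(\tfrac13\arcsin\frac yL\Big).
\label{xy}
\ee
The potential is even, and it is strictly convex because $V'=2x/w$ increases with $x$. At the walls it has the finite value $1/\alpha$, which we call the horizon energy, while $V'$ diverges. The eigenvalues $\E_0<\E_1<\dots$ are simple and tend to infinity. The eigenfunction $\Psi_n$ has parity $(-1)^n$ and $n$ interior zeros. We denote the normalized Hermite functions by $h_n$, so that $h_n''(\xi)=(\xi^2-\nu)h_n(\xi)$.

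\subsection{Earlier Results for the Spectrum}

The fit of Ref. \cite{P17} is
\be
\E_n\simeq 2n+1+\big(n^2+n+\tfrac12\big)\alpha\quad(\alpha<\alpha_{crit}),\qquad
\E_n\simeq\tfrac12+\tfrac{11}2(n+1)^2\alpha\quad(\alpha>\alpha_{crit}),
\label{fit}
\ee
where $\alpha_{crit}$ is the crossing point of the two lines, close to $4/(9n)$ for large $n$. The semiclassical energies of Ref. \cite{Pedram} are
\be
\Esc_n=\frac2\alpha\Big(1-\sqrt{1-\alpha\nu}\Big).
\label{esc}
\ee
The branch point of (\ref{esc}) was read there as the end of the spectrum. However, (\ref{esc}) describes the classical orbits only for $\alpha\nu\leq\frac34$. Higher orbits are reflected at the walls.

\section{The Spectrum for Arbitrary $n$ and $\alpha$}

\subsection{General Results}

Let $q=\sqrt{\E-V}$. Let $y_t$ be the positive turning point if $\epsilon<1$, and $y_t=L$ otherwise. The enclosed phase space area, in units of $2\pi$, is
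\be
N(\E)=\frac1\pi\int_{-y_t}^{y_t}q\,dy=\frac2{\pi\alpha}\int_0^{\min(1,\sqrt\epsilon)}(1-t^2)\sqrt{\epsilon-t^2}\,dt .
\label{Nint}
\ee
It is the increasing elementary function
\be
N(\E)=\begin{cases}
\dfrac{\epsilon(4-\epsilon)}{8\alpha}, & \epsilon\leq1,\\[3mm]
\dfrac{(2+\epsilon)\sqrt{\epsilon-1}+\epsilon(4-\epsilon)\arcsin\epsilon^{-1/2}}{4\pi\alpha}, & \epsilon\geq1 .
\end{cases}
\ee
Finding $\E_n$ is therefore equivalent to finding $\mu_n$, where we define
\be
\mu_n=N(\E_n)-n,\qquad \tau_n=\frac{\alpha\E_n-1}{\alpha^{2/5}} .
\ee
We shall prove four statements. First, for all $n\geq0$ and $\alpha>0$,
\be
\tfrac12<\mu_n<1 .
\label{R1}
\ee
Second, if $\alpha\nu<\frac34$, so that $r=\sqrt{\alpha\Esc_n}<1$, then
\be
0<\E_n-\Esc_n\leq\frac{63\,\alpha}{(1-r)^4(2+r)^2}.
\label{R2}
\ee
Third, every level above the horizon energy satisfies
\be
0<1-\mu_n\leq\frac{\tau_n^{-5/4}}{\sqrt{2\pi}} .
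\label{R3}
\ee
Fourth, along any sequence of levels with $\alpha\to0$ and $\tau_n\to\tau\in[-\infty,+\infty]$,
\be
\mu_n\to M(\tau),\qquad M(-\infty)=\tfrac12,\quad M(0)=\tfrac9{10},\quad M(+\infty)=1 .
\label{R4}
\ee
For finite $\tau$, the function $M$ is defined by the phase shift in the problem
\be
f''+(\tau+2\sqrt t)f=0,\qquad f(0)=0 .
\label{model}
\ee
That is, as $t\to\infty$ and up to normalization,
\be
(\tau+2\sqrt t)^{1/4}f(t)=\sin\Big[\int_0^t(\tau+2\sqrt{t'})_+^{1/2}dt'+\frac\pi2\big(1-M(\tau)\big)\Big]+o(1),
\label{Mdef}
\ee
with $M$ taken in $[0,2)$.

At fixed $n$, (\ref{R2}) gives $\mu_n\to\frac12$ as $\alpha\to0$. Since $\E_n\geq(\pi/2L)^2=9\pi^2\alpha/16$, (\ref{R3}) gives $\mu_n\to1$ as $\alpha\to\infty$. Thus neither constant in (\ref{R1}) can be improved for any $n$.

\subsection{A Conformal Map to the Ordinary Oscillator}

Fix $\E>0$ and put $A=2N(\E)$ and $S_0=\pi N(\E)/2$. Following Miller and Good \cite{MG}, we define a coordinate $\xi(y)$ by equating two actions,
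\be
T(\xi)=S(y),\qquad S(y)=\int_0^yq\,dy',\qquad T(\xi)=\int_0^\xi\sqrt{A-t^2}\,dt .
\label{map}
\ee
The choice of $A$ gives $T(\sqrt A)=S_0=S(y_t)$. The key observation is that $\xi(y)$ maps the upper half plane $\mathbb H$ analytically into itself.

The arcsine maps the first quadrant onto the half strip $0<\re<\pi/2$, $\im>0$, and the sine maps this half strip back. By (\ref{xy}), $x(y)$ therefore maps the first quadrant into itself. It is also analytic in $\mathbb H$, is continuous up to the real axis, and obeys $x(-\bar y)=-\overline{x(y)}$. Hence the principal root $q=\sqrt{\E-x^2}$ is analytic in $\mathbb H$ with $\re q>0$, and $\im q<0$ in the first quadrant.

For $y_1\geq0$ and $y_2>0$ write
\be
S(y_1+iy_2)=S(y_1+i0)+i\int_0^{y_2}q(y_1+it)\,dt .
\ee
If $y_1\leq y_t$, the first term is real, so $\im S>0$. If $y_1>y_t$, the first term has real part at least $S_0$, so $\re S>S_0$. By reflection symmetry, $S$ maps $\mathbb H$ into
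\be
\Omega=\mathbb C\setminus\{S:\ |\re S|\leq S_0,\ \im S\leq0\}.
\ee
But $T$ is the Schwarz--Christoffel map of $\mathbb H$ onto $\Omega$. Thus $\xi=T^{-1}\circ S$ maps $\mathbb H$ into $\mathbb H$.

The interval $[-L,L]$ is sent by $S$ into $\partial\Omega$, so $\xi$ is real, odd and continuous on it. By Schwarz reflection $\xi$ is analytic on $(-L,L)$, including at the turning points. The Nevanlinna representation of such functions \cite{Donoghue} gives
\be
\xi'(y)=\sigma_\infty+\int_{|t|\geq L}\frac{d\sigma(t)}{(t-y)^2},\qquad |y|<L,
\label{nev}
\ee
with $\sigma_\infty\geq0$ and a positive measure $\sigma$. In particular $\xi'$ is positive, even and convex. It is therefore nondecreasing on $[0,L)$, and
\be
\xi'(0)\leq\xi'(y)\leq\frac{\xi(L)}{L-|y|}.
\label{xibound}
\ee

Dividing (\ref{nev}) by $\xi'(y)$ defines a probability distribution for $X=1/(t-y)$, in which $\sigma_\infty$ contributes at $X=0$. Differentiation gives $\xi''/\xi'=2\langle X\rangle$ and $\xi'''/\xi'=6\langle X^2\rangle$. Half the Schwarzian derivative of $\xi$ is then a multiple of a variance,
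\be
\Sigma\equiv\frac{\xi'''}{2\xi'}-\frac34\Big(\frac{\xi''}{\xi'}\Big)^2=3\big(\langle X^2\rangle-\langle X\rangle^2\big).
\ee
Its positivity is familiar from Loewner's theory \cite{Donoghue}. The variable $X$ lies between $-1/(L+y)$ and $1/(L-y)$, and a variance is at most a quarter of the squared range. We obtain, for every $\E$,
\be
0\leq\Sigma(y)\leq\frac34\Big(\frac1{L-y}+\frac1{L+y}\Big)^2 .
\label{sigma}
\ee
Finally, (\ref{map}) gives $\xi'^2(A-\xi^2)=\E-V$. The function $u=\xi'^{-1/2}h_n(\xi)$ therefore satisfies exactly
\be
-u''+(V-\E)u=\big[\Sigma+(\nu-A)\xi'^2\big]u .
\label{ueq}
\ee

\subsection{The Semiclassical Energies as Bounds}

To prove $\mu_n>\frac12$, take $\E=\E_n$ and suppose that $A\leq\nu$. The eigenfunction $\Psi_n$ has $n+1$ nodal intervals, while $u$ has at most $n$ zeros. On one of these intervals we may therefore choose signs so that $u>0$ and $\Psi_n>0$. By (\ref{sigma}) and (\ref{ueq}), the Wronskian
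\be
W=\Psi_n'u-\Psi_nu'=h_n\frac{d\chi}{d\xi}-\chi\frac{dh_n}{d\xi},\qquad \chi=\xi'^{1/2}\Psi_n,
\ee
is nondecreasing there.

The function $\chi$ is positive inside the interval and tends to zero at both ends. At a wall this follows from (\ref{xibound}) and $\Psi_n=O(L-|y|)$. Hence the limit of $W$ is $\geq0$ at the left end and $\leq0$ at the right end, and $W$ vanishes identically. By analyticity, $\chi$ is then a multiple of $h_n$ on the whole range of $\xi$. This is impossible, since $\chi$ has $n+2$ zeros when the walls are counted. Thus $A>\nu$, which proves the lower bounds in (\ref{R1}) and (\ref{R2}).

For the upper bound in (\ref{R2}), take $\E=\Esc_n$, so that $A=\nu$. The distance from the turning point to the wall is
\be
d=L-y_t=\tfrac13\,l\,(1-r)^2(2+r).
\label{dist}
\ee
Define a cutoff by $c=1$ for $|y|\leq y_t$ and $c=(1-t^2)^{3/2}$ for $|y|=y_t+td$, $0<t<1$. All zeros of $h_n$ lie in $|\xi|<\sqrt\nu$, so $u$ has $n+1$ nodal intervals. On each of them, (\ref{ueq}) and integration by parts give
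\be
\int\big[(cu)'^2+(V-\Esc_n)c^2u^2\big]dy=\int(c'^2+\Sigma c^2)u^2dy .
\label{form}
\ee
There is no boundary term at a wall, because $u$ is bounded and $u'=O(1/(L-|y|))$.

For $|y|\leq y_t$, (\ref{sigma}) gives $\Sigma\leq3/d^2$. For $|y|>y_t$ we have $L-|y|=d(1-t)$ and $L+|y|\geq d(1+t)$, so that
\be
c'^2+\Sigma c^2\leq\frac{Q(t)\,c^2}{d^2},\qquad Q(t)=\frac{3+9t^2}{(1-t^2)^2}.
\ee
In this region $Q$ increases with $t$. On the other hand $u^2$ decreases, since $h_n^2$ decreases beyond its turning point and $\xi'$ is nondecreasing. Chebyshev's integral inequality with weight $c^2$ gives
\be
\frac{\int_0^1Qc^2u^2dt}{\int_0^1c^2u^2dt}\leq\frac{\int_0^1Qc^2dt}{\int_0^1c^2dt}=\frac{16/5}{16/35}=7 .
\ee
The restrictions of $cu$ to the nodal intervals are thus $n+1$ trial functions that do not overlap, each with energy at most $\Esc_n+7/d^2$. The min--max principle and (\ref{dist}) complete the proof of (\ref{R2}).

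\subsection{Levels that Reach the Horizon}

We now use the action $s=\int_{-y_t}^yq\,dy'\in(0,2S_0)$ as coordinate, at $\E=\E_n$. Eq. (\ref{schr}) becomes
\be
\Psi_{ss}+2g\Psi_s+\Psi=0,\qquad g=\frac{q_s}{2q}=-\frac{V'}{4q^3},\qquad g_s=-\frac{V''}{4q^4}-6g^2<-6g^2 .
\label{damped}
\ee
The bound $\mu_n<1$ follows by a classical argument for convex potentials (cf. \cite{Makai}). The function $f=q^{1/2}\Psi$ obeys $f_{ss}+(1-g_s-g^2)f=0$, and the coefficient of $f$ exceeds $1$. By Sturm comparison, every interval free of zeros is shorter than $\pi$. There are at most $n$ interior zeros, so $2S_0<(n+1)\pi$. This completes (\ref{R1}).

On $0<s<S_0$ we have $g>0$, with $g(S_0)=0$. Also $g\leq1/(6s)$, because $(1/g)_s>6$. The Pr\"ufer angle, defined by $\tan\theta=\Psi/\Psi_s$, obeys $\theta_s=1+g\sin2\theta$. It starts at $\theta=0$, whether $s=0$ is a wall or a turning point. Parity and the number of nodes give $\theta(S_0)=(n+1)\pi/2$. Hence, for $0<a\leq S_0$,
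\be
\frac\pi2(1-\mu_n)=\theta(a)-a+I(a),\qquad I(a)=\int_a^{S_0}g\sin2\theta\,ds .
\label{phase}
\ee
Insert $1=\theta_s-g\sin2\theta$ in the integral and integrate by parts in two ways:
\be
I(a)=g\cos^2\theta\big|_a+\int_a^{S_0}(g_s-4g^2\sin^2\theta)\cos^2\theta\,ds
=-g\sin^2\theta\big|_a-\int_a^{S_0}(g_s+4g^2\cos^2\theta)\sin^2\theta\,ds .
\ee
Both parentheses are negative by (\ref{damped}). Therefore
\be
-g\sin^2\theta\big|_a\leq I(a)\leq g\cos^2\theta\big|_a,\qquad |I(a)|\leq\frac1{6a}.
\label{tail}
\ee

To prove (\ref{R3}), let $\epsilon>1$. Take for $a$ the first point where $\theta=\pi/2$, and let $w_a$ be the value of $w$ there. Then $I(a)\leq0$, and $a\leq\pi/2$ because $\theta_s\geq1$ up to that point. Since $q^2=(\epsilon-1+w)/\alpha$,
\be
\frac\pi2(1-\mu_n)\leq\int_0^ag\,ds=\frac14\ln\Big(1+\frac{w_a}{\epsilon-1}\Big)\leq\frac{w_a}{4(\epsilon-1)}.
\label{above}
\ee
The distance to the wall satisfies
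\be
L-|y|=l\int_{|x|/l}^1(1-t^2)\,dt\geq l\int_{|x|/l}^1t(1-t^2)\,dt=\frac{lw^2}4 .
\label{wall}
\ee
It follows that $\pi/2\geq a\geq w_a^2\sqrt{\epsilon-1}/(4\alpha)$. Substitution in (\ref{above}) gives (\ref{R3}), and with it the case $\tau=+\infty$ of (\ref{R4}).

For finite $\tau$, put $y=-L+\alpha^{3/10}t$. The two sides of (\ref{wall}) are asymptotically equal as $w\to0$. Hence $\alpha^{3/5}q^2\to\tau+2\sqrt t$, uniformly for bounded $t$, and $\Psi_n$, suitably normalized, converges with its derivative to the solution of (\ref{model}). In particular $\theta(a)$ converges for each fixed $a$. By (\ref{tail}) we may then let $a\to\infty$ in (\ref{phase}). This shows that the phase shift in (\ref{Mdef}) exists and that $\mu_n\to M(\tau)$. At $\tau=0$ the solution is $\sqrt t\,J_{2/5}(s)$ with $s=\frac45\sqrt2\,t^{5/4}$. Its phase shift is $\pi/4-\pi/5=\pi/20$, so $M(0)=9/10$.

For $\tau=-\infty$, pass to a subsequence on which $\epsilon$ converges. If the limit is below $1$, then (\ref{R2}) gives $\mu_n\to\frac12$. If $\epsilon\to1$, then $L-y_t\simeq\alpha^{3/10}\tau_n^2/4$, and $|V'|\simeq\alpha^{-3/4}(L-|y|)^{-1/2}$ near the turning point. The Airy length $V'(y_t)^{-1/3}$ is smaller than $L-y_t$ by a factor $O(|\tau_n|^{-5/3})$. On this length scale the equation converges, locally uniformly, to the Airy equation. Since $|\Psi_n|$ decreases into the forbidden region, every normalized limit is bounded there and is a multiple of $\mathrm{Ai}$. The phase shift of $\mathrm{Ai}$ is $\pi/4$, so (\ref{phase}) and (\ref{tail}) again give $\mu_n\to\frac12$. This completes (\ref{R4}).

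\subsection{Comparison with Earlier Formulas}

For large $\epsilon$, (\ref{Nint}) gives $(3\pi\alpha N/4)^2=\epsilon-\frac15+O(1/\epsilon)$. With (\ref{R3}) we find, at fixed $\alpha$ and large $n$,
\be
\E_n=\frac{9\pi^2}{16}(n+1)^2\alpha+\frac1{5\alpha}+O(n^{-3/2}).
\ee
Thus $11/2$ in (\ref{fit}) approximates the square well constant $9\pi^2/16$, while the offset depends on $\alpha$. At the horizon energy, $\alpha n\to3/8$ as $\alpha\to0$, and (\ref{fit}) gives $\alpha\E_n\to57/64$ in place of $1$. The fit is off there by a number of level spacings that grows like $1/\alpha$. In contrast, (\ref{R1}) always confines $N(\E_n)$ to half of its unit spacing.

The order $\alpha$ of the error in (\ref{R2}) is optimal, although its coefficient is not. For an operator $-h^2d^2/dy^2+U$ with a smooth single well, the eigenvalues $\epsilon$ in a compact range strictly between the bottom and the top of the well satisfy \cite{CdV}
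\be
2\int\sqrt{\epsilon-U}\,dy-\frac{h^2}{12}\frac{d^2}{d\epsilon^2}\int\frac{U'^2\,dy}{\sqrt{\epsilon-U}}=2\pi h\big(n+\tfrac12\big)+O(h^4).
\ee
Measuring $y$ in units of $l$ puts (\ref{schr}) in this form with $h=\alpha$. The second integral is then $4\pi[(1-\epsilon)^{-1/2}-1]$. For $r$ in a compact subset of $(0,1)$ this gives
\be
\E_n=\Esc_n+\frac{\alpha}{2(2-r^2)(1-r^2)^{5/2}}+O(\alpha^3).
\ee
At $\alpha=0.01$ the correction turns $\Esc_4=9.21216$ and $\Esc_9=20$ into $9.21550$ and $20.0049$. These are the eigenvalues tabulated in Ref. \cite{Pedram}, to all digits given.

\section{Low Lying Levels Beyond All Orders}

\subsection{General Results}

In this section $n$ is fixed, $C$ denotes constants that depend only on $n$, and $\sim$ means that the ratio of the two sides tends to $1$. As $\alpha\to0$, the level $\E_n$ has the asymptotic series $\sum_kc_{n,k}\alpha^k$ given by Rayleigh--Schr\"odinger theory \cite{Simon}. From $V=y^2+\frac23\alpha y^4+\frac79\alpha^2y^6+\dots$ and the standard oscillator sums,
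\be
c_{n,0}=\nu,\qquad c_{n,1}=\frac{\nu^2+1}4,\qquad
c_{n,2}=\frac79\,\frac{5\nu^3+25\nu}{16}-\frac49\,\frac{17\nu^3+67\nu}{64}=\frac{\nu^3+6\nu}8 .
\ee
The first two terms are the small $\alpha$ fit in (\ref{fit}). We shall prove that
\be
c_{n,k}\sim\frac{(4/e)^n}{\pi\sqrt{2e}\;n!}\;2^k\,\Gamma(k+n),\qquad k\to\infty .
\label{R5}
\ee
The series therefore diverges for every $\alpha\neq0$, and its smallest term is near $k=1/(2\alpha)$. For truncation at $K=\lfloor1/(2\alpha)\rfloor$ we shall prove that
\be
\E_n-\sum_{k<K}c_{n,k}\alpha^k\sim\frac{4e^{-n-1/2}}{n!\sqrt{\pi\alpha}}\Big(\frac2\alpha\Big)^ne^{-1/(2\alpha)},\qquad\alpha\to0 .
\label{R6}
\ee
We use a dispersion relation in $\alpha$, as Bender and Wu did for the quartic oscillator \cite{BW,HS}. Here the physical level has no discontinuity at $\alpha>0$. The relation will be applied to an auxiliary eigenvalue $\Et$, obtained by continuing the equation through the horizon.

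\subsection{Continuation Through the Horizon}

For $x\geq0$ let $z=(x^2-\alpha x^4/2)^{1/2}$. Primes now denote $d/dz$. We have
\be
w=\sqrt{1-2\alpha z^2},\qquad v\equiv\frac xz=\frac{dz}{dy}=\sqrt{\frac2{1+w}},\qquad b\equiv\frac{v'}v=\frac{w^{-1}-1}{2z}.
\ee
Eq. (\ref{schr}) is the case $\lambda=1$ of
\be
\Psi''+b\Psi'=\Big[\lambda^2z^2-\lambda\E\,\frac{1+w}2\Big]\Psi .
\label{zeq}
\ee
The parameter $\lambda$ will serve only to bound a derivative with respect to $\alpha$.

We study (\ref{zeq}) on the whole half line $z>0$, for complex parameters with
\be
0<|\alpha|\leq\alpha_0,\qquad0\leq\arg\alpha\leq2\pi,\qquad|\lambda-1|\leq|\alpha|,\qquad|\E-\nu|\leq1,
\ee
where $\alpha_0$ is small and $\re w\geq0$. The edges $\arg\alpha=0$ and $2\pi$ are labelled $+$ and $-$. Put $Z=(2|\alpha|)^{-1/2}$. On the edges $z=Z$ is the horizon, and the singularity of $b$ there is integrable.

We look for a decaying solution $\psi$ with $\psi'/\psi=-\lambda z+\rho$ and $\rho$ bounded. Eq. (\ref{zeq}) becomes
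\be
2\lambda z\rho-\rho'=G,\qquad G=\lambda\,\frac{1+w}2\Big(\E-\frac1w\Big)+b\rho+\rho^2,
\label{ric}
\ee
which we solve in the form
\be
\rho(z)=\int_z^\infty e^{-\lambda(t^2-z^2)}G(t)\,dt .
\label{fix}
\ee

The kernel is dominated by that of $\K f(z)=\int_z^\infty e^{-(t^2-z^2)/2}f(t)\,dt$. From $|w(t)|\leq1+t/Z$ and $|w(t)|^{-1}\leq|1-t/Z|^{-1/2}$ we get
\be
\K1\leq\frac1z,\qquad\K|w|\leq\frac1z+\frac1Z,\qquad\K|w|^{-1}\leq\frac{\sqrt2}z+\frac C{\sqrt{1+Z|z-Z|}} .
\label{Kb}
\ee
In the last bound the first term comes from $|t-Z|\geq Z/2$. On the remaining range $t^2-z^2\geq Z(t-z)/2$. The substitution $t'=Z(t-Z)$ bounds that part by $\int_{t_0}^\infty e^{-(t'-t_0)/4}|t'|^{-1/2}dt'$ with $t_0=Z(z-Z)$, which gives the second term.

By (\ref{Kb}), the term of (\ref{fix}) that does not contain $\rho$ is uniformly bounded for $z\geq1$. On a fixed ball of bounded continuous functions on $[z_0,\infty)$, the terms $b\rho+\rho^2$ contribute a map whose size and Lipschitz constant are $O(1/z_0)$. We fix $z_0$ beyond the zeros of $h_n$, and so large that (\ref{fix}) is a contraction of such a ball for all the parameters. Its solution satisfies
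\be
|\rho(z)|\leq C\Big[\frac1z+\frac1Z+\frac1{\sqrt{1+Z|z-Z|}}\Big].
\label{rhob}
\ee
The iteration converges uniformly, and $1/w$ depends continuously on $\alpha$ as a locally integrable function. Hence $\rho(z)$ is analytic in $\E$ and $\lambda$, analytic in $\alpha$ off the cut, and continuous up to the edges.

For $z\geq1$ we have $(t/z)^2\leq1+t^2-z^2$, so the kernel of (\ref{fix}) multiplied by $(t/z)^2$ is still dominated by that of $C\K$. For large $z_0$ the map is therefore also a contraction in the norm $\sup|\rho|/z^2$. Since $|1-w(t)|\leq2|\alpha|t^2$, it differs in this norm by $O(|\alpha|)$ from the map with $\alpha=0$, $\lambda=1$. If $\rho_0$ is the fixed point of the latter, then
\be
|\rho(z)-\rho_0(z)|\leq C|\alpha|z^2 .
\label{rho0}
\ee

Normalize $\psi(z_0)=h_n(z_0)$. Let $\phi$ be the solution of (\ref{zeq}) with parity $(-1)^n$, and define
\be
F(\E)=\frac{\psi'(z_0)}{\psi(z_0)}-\frac{\phi'(z_0)}{\phi(z_0)}.
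\ee
By (\ref{rho0}), $F=F_0+O(|\alpha|)$ on a small fixed disc around $\E=\nu$, where $F_0$ belongs to the ordinary oscillator. We have $F_0(\nu)=0$, and Green's identity gives $dF_0/d\E=h_n(z_0)^{-2}\int_0^\infty h_n^2\,dz=1/(2h_n(z_0)^2)$ at that point. By Rouch\'e's theorem $F$ has exactly one zero $\Et=\nu+O(|\alpha|)$ in the disc. This zero inherits the analyticity and continuity of $F$ in $\alpha$ and $\lambda$. For $\E=\nu+O(|\alpha|)$,
\be
\E-\Et=\big(2+o(1)\big)\,h_n(z_0)^2\,F(\E).
\label{lin}
\ee

\subsection{Two Exponentially Small Terms}

Now let $\alpha>0$ and $\E=\nu+O(\alpha)$. All estimates are uniform in $|\lambda-1|\leq\alpha$. We first find $\psi_\pm(Z)$. Rewrite (\ref{ric}) as
\be
\rho=\frac{\E-1}{2z}-\frac{\E(1-w)+w^{-1}-1}{4z}+\frac{\rho'+b\rho+\rho^2}{2\lambda z}
\ee
and integrate from a fixed $z_1\geq z_0$ to $Z$. The first term gives $n\ln(Z/z_1)+o(1)$. The second gives $-\nu/4+(n/2)\ln2+o(1)$, because
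\be
\int_0^Z(1-w)\frac{dz}z=1-\ln2,\qquad\int_0^Z(w^{-1}-1)\frac{dz}z=\ln2 .
\ee
The third gives $O(1/z_1)+o(1)$. This follows from (\ref{rhob}), from $\int_0^Zb\,dz/z=O(1/Z)$, and from integrating $\rho'/z$ by parts.

By (\ref{rho0}), $\psi_\pm(z_1)\to h_n(z_1)$ as $\alpha\to0$. We then let $z_1\to\infty$ and use $h_n(z)^2\sim2^nz^{2n}e^{-z^2}/(n!\sqrt\pi)$. The result is
\be
\psi_+(Z)^2\sim\psi_+(Z)\psi_-(Z)\sim P\equiv\frac{e^{-n-1/2}}{n!\sqrt\pi}\Big(\frac2\alpha\Big)^ne^{-\lambda/(2\alpha)} .
\label{P}
\ee

The first exponentially small term is the discontinuity of $\Et$. Beyond the horizon $1/w_\pm=\pm iZ(t^2-Z^2)^{-1/2}$. In (\ref{fix}) at $z=Z$, all terms of $G$ except $-\lambda/(2w)$ contribute $O(1/Z)$. Hence
\be
\rho_\pm(Z)=\mp\frac{i\lambda Z}2\int_Z^\infty\frac{e^{-\lambda(t^2-Z^2)}}{\sqrt{t^2-Z^2}}\,dt+O(1/Z)\;\longrightarrow\;\mp\frac{i\sqrt\pi}4 .
\ee
On $[z_0,Z]$ the functions $\psi_\pm$ solve the same equation, so their Wronskian $v\psi_+\psi_-(\rho_+-\rho_-)$ is constant. As $v(z_0)\to1$ and $v(Z)=\sqrt2$, this gives $h_n(z_0)^2(F_+-F_-)\sim-i\sqrt{\pi/2}\,P$. Setting $\E=\Et_-$ and using (\ref{lin}) for $F_+$, we obtain
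\be
D(\alpha,\lambda)\equiv\frac{\Et_+-\Et_-}{2i}\sim\sqrt{\frac\pi2}\;P .
\label{disc}
\ee

The second is the difference between $\Et_+$ and the physical level. Take $\lambda=1$ and $\E=\E_n$, which is $\nu+O(\alpha)$ by (\ref{R2}). The solution that vanishes at the horizon is
\be
\Psi_n\propto\psi_+(z)J(z),\qquad J(z)=\int_z^Z\frac{dt}{v\,\psi_+^2}.
\ee
It is proportional to $\phi$, so $h_n(z_0)^2F_+(\E_n)=1/[v(z_0)J(z_0)]$. Since $\rho$ is bounded,
\be
\psi_+(Z)^2/\psi_+(t)^2=\exp\big[-(Z^2-t^2)+O(Z-t)\big].
\ee
The integral is thus dominated by $Z-t=O(1/Z)$, and $J(z_0)\sim1/(2\sqrt2\,ZP)$. Eq. (\ref{lin}) gives
\be
\E_n-\Et_+\sim4\sqrt2\,ZP=\frac{4P}{\sqrt\alpha}.
\label{shift}
\ee
This exceeds the discontinuity (\ref{disc}) by a factor of order $\alpha^{-1/2}$, which is what allows it to be separated from the divergent series.

\subsection{Large Orders and Optimal Truncation}

For real $\lambda$, rescaling $z$ by $\sqrt\lambda$ turns (\ref{zeq}) into the equation with parameters $(\alpha/\lambda,1)$. The decaying solution is unique up to a factor, since the Wronskian of two such solutions vanishes at infinity. Hence $D(\alpha,\lambda)=D(\alpha/\lambda,1)$. We apply Cauchy's estimate to (\ref{disc}) on the disc $|\lambda-1|\leq\alpha$, and from now on set $\lambda=1$. After reducing $\alpha_0$ if necessary,
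\be
|D(t)|\leq CP(t),\qquad|dD/dt|\leq Ct^{-2}P(t),\qquad0<t\leq\alpha_0 .
\label{Db}
\ee

The function $\Et(\alpha)$ is bounded and analytic in the cut disc. Cauchy's formula gives
\be
\Et(\alpha)=\frac1\pi\int_0^{\alpha_0}\frac{D(t)\,dt}{t-\alpha}+\sum_{k\geq0}\gamma_k\alpha^k,\qquad|\gamma_k|\leq C\alpha_0^{-k},
\ee
where the sum comes from the circle of radius $\alpha_0$. Define
\be
\tilde c_k=\frac1\pi\int_0^{\alpha_0}t^{-k-1}D(t)\,dt+\gamma_k .
\label{moments}
\ee
For any $K$ and $0<\alpha\leq\alpha_0/2$ we then have
\be
\Et_+(\alpha)-\sum_{k<K}\tilde c_k\alpha^k=\frac1\pi\int_0^{\alpha_0}\frac{(\alpha/t)^KD(t)}{t-\alpha-i0}\,dt+O\big((\alpha/\alpha_0)^K\big).
\label{rem}
\ee

For fixed $K$, the function $t^{-K}D(t)$ is Lipschitz and vanishes at $t=0$ by (\ref{Db}), so the right side is $O(\alpha^K)$. By (\ref{shift}), $\E_n$ has the same asymptotic series as $\Et_+$. Hence $\tilde c_k=c_{n,k}$. For large $k$ the integral (\ref{moments}) is concentrated at $t\simeq1/(2k)$, where (\ref{disc}) applies. Since $\int_0^\infty t^{-k-n-1}e^{-1/(2t)}dt=2^{k+n}\Gamma(k+n)$, this proves (\ref{R5}).

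Next take $K=\lfloor1/(2\alpha)\rfloor$. The last term of (\ref{rem}) is then $o(P(\alpha))$. The function $(\alpha/t)^KP(t)$ is largest at $t=1/[2(K+n)]$, where it is at most $CP(\alpha)$. The numerator in (\ref{rem}) is therefore bounded by $CP(\alpha)$ everywhere. By (\ref{Db}), its derivative is bounded by $C\alpha^{-2}P(\alpha)$ for $|t-\alpha|\leq\alpha^2$. This interval contributes $O(P(\alpha))$ to the integral, and the rest contributes $O(P(\alpha)|\ln\alpha|)$. Both are negligible compared with (\ref{shift}), which proves (\ref{R6}).

The ground state provides a check of (\ref{R5}). The function $Y=-\Psi_0^{-1}d\Psi_0/dy$ obeys
\be
\frac{dY}{dx}=(1-\alpha x^2)(Y^2-x^2+\E_0),
\ee
which is solved order by order by odd polynomials, $Y=x+\frac12\alpha x+\alpha^2(\frac12x^3+\frac78x)+\dots$. One finds
\be
\E_0=1+\tfrac12\alpha+\tfrac78\alpha^2+3\alpha^3+\tfrac{2075}{128}\alpha^4+\tfrac{243}2\alpha^5+\dots
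\ee
For $k=1,\dots,5$, the ratios of these coefficients to the right side of (\ref{R5}) are $1.83$, $1.60$, $1.37$, $1.24$ and $1.16$.

\section{Conclusion and Horizon Signatures}

We have replaced the fitted spectrum of the maximum length oscillator by the quantization condition $N(\E_n)=n+\mu_n$, where $\frac12<\mu_n<1$ for every level and every $\alpha$. Eqs. (\ref{R2})--(\ref{R4}) determine $\mu_n$ below, above and at the horizon energy. For fixed $n$, eqs. (\ref{R5}) and (\ref{R6}) describe the level at large orders in $\alpha$ and beyond all orders.

The last result refines the proposal of Ref. \cite{P17} that a local system can sense the size of the Universe. Each $c_{n,k}$ depends only on finitely many Taylor coefficients of the commutator at $x=0$. For instance, the first order shift is the same for $[x,p]=i\hbar(1+\alpha x^2)$, which has no maximum length. The term (\ref{R6}) does depend on the horizon. A Neumann condition at $z=Z$ adds to $J$ the constant $1/(v\psi_+\psi_+')|_Z\sim-2J(z_0)$, which leaves the series unchanged and reverses the sign of (\ref{R6}). In physical units this nonlocal signature is suppressed by $\exp(-m\omega l_{max}^2/2\hbar)$. It is unobservable today, and can matter only when the horizon is within a few oscillator lengths.

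Several extensions remain open:
\begin{itemize}
\item {\bf Other Algebras:} The proofs of $\mu_n>\frac12$ and of the error $7/d^2$ rest on the fact that $x(y)$ maps the first quadrant into itself. It would be useful to classify the commutators with this property.
\item {\bf The Crossover Function:} We have evaluated $M(\tau)$ in closed form only at $\tau=0,\pm\infty$, and have not given a rate of convergence in (\ref{R4}).
\item {\bf Early Universe:} The primordial spectrum of Ref. \cite{SP} is computed to first order in the deformation. For modes whose effective $\alpha$ is not small, a term of the type (\ref{R6}) should be taken into account.
\end{itemize}

\end{document}
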